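\documentclass[a4paper,11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathcal{H}^n}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\overline{G}}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{Volume deficit and spectral embeddings of $\RCD$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
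\maketitle

\begin{abstract}
We prove that on an almost Euclidean ball of a non-collapsed $\RCD$ space, the logarithm of the Jacobian of a harmonic chart is asymptotic to $-2$ times the integral, over logarithmic scales, of the deficit in the Bishop inequality. The constant $2$ is the same in every dimension. As a consequence, a compact non-collapsed $\RCD$ space has a bi-Lipschitz embedding by eigenfunctions if and only if this integral is bounded, and its heat kernel embeddings are asymptotically isometric in $L^\infty$ if and only if the integral converges uniformly. Both statements hold for families of spaces. They give the necessary and sufficient replacement for the injectivity radius bound in Portegies' embedding theorem, also for closed Riemannian manifolds.
\end{abstract}

\tableofcontents

\section{Introduction}
By Nash's theorem, every Riemannian manifold is isometric to a submanifold of a Euclidean space, but the embedding depends on many choices. Eigenfunctions of the Laplacian provide a canonical substitute, which still makes sense on singular spaces with Ricci curvature bounded below. On such spaces it may degenerate, even when all tangent cones are Euclidean. The purpose of this paper is to compute the degeneration in the non-collapsed setting. We show that it is governed by the volumes of balls.

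\subsection{Almost isometric embedding via eigenmap}
Let $(M^n,g)$ be a closed Riemannian manifold. Let $0=\lambda_0<\lambda_1\le\cdots$ be the eigenvalues of $-\Delta$, with $L^2$-orthonormal eigenfunctions $\psi_i$. Put
\begin{equation}\label{eq:Phi}
\Phi_t:=c_n^{1/2}t^{(n+2)/4}\big(e^{-\lambda_it}\psi_i\big)_{i\ge1}:M^n\to\ell^2,\qquad c_n:=4(8\pi)^{n/2},
\end{equation}
and let $\Phi_{t,N}$ be the eigenmap formed by the first $N$ components. B\'erard-Besson-Gallot \cite{BBG} proved that $\Phi_t$ is an embedding and that
\begin{equation}\label{eq:BBG}
\|\Phi_t^*g_{\ell^2}-g\|_{L^\infty}\to0\qquad(t\to0^+).
\end{equation}
Portegies \cite{P} showed that $\Phi_{t,N}$ is an almost isometric embedding, with $t$ and $N$ controlled by the dimension, the diameter, and lower bounds on the Ricci curvature and the injectivity radius. The last bound enters through the harmonic radius estimate of Anderson-Cheeger \cite{AC}.

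\subsection{Non-smooth spaces: non-collapsed $\RCD(K,n)$ spaces}
A non-collapsed $\RCD(K,n)$ space $(X,\dist,\Hn)$, in the sense of De Philippis-Gigli \cite{DG}, is an $\RCD(K,n)$ space whose reference measure is the $n$-dimensional Hausdorff measure. We always take $K\le0$ and $n\ge2$, and denote the Riemannian metric of $X$ by $g_X$. If $X$ is compact, then \eqref{eq:Phi} makes sense. Ambrosio-Honda-Portegies-Tewodrose \cite{AHPT} proved that \eqref{eq:BBG} holds in $L^p$ for all finite $p$, and that it can fail in $L^\infty$.

Following Honda \cite{H}, a map to $\R^k$ is called \emph{regular} if its components have bounded Laplacian. Eigenmaps and harmonic maps are examples. The first main theorem of \cite{H} states that a regular isometric immersion is locally bi-Lipschitz. Honda-Sire \cite{HS} then asked when $\Phi_t$ is bi-Lipschitz and when \eqref{eq:BBG} holds. They proved that \eqref{eq:BBG} is equivalent to the maps $\Phi_t$ being locally $(1+o(1))$-bi-Lipschitz, and that it excludes singular points. These are conditions on the embedding itself. We look for conditions on the metric space.

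The local counterpart of this problem concerns harmonic charts on almost Euclidean balls. They are bi-H\"older by Cheeger-Jiang-Naber \cite{CJN}; see \cite{BNS,HP} for $\RCD$ spaces and \cite{AS} for a related estimate with a small power loss. They need not be bi-Lipschitz, because gradients of harmonic functions can vanish at singular points \cite{DN}. Sufficient conditions for non-degeneracy are given in \cite{CJN} and, under an injectivity radius bound, by Honda-Zhang \cite{HZ}, who also ask when a bi-Lipschitz chart can be upgraded to a more regular one. A recent preprint \cite{O} constructs bi-Lipschitz charts near every regular point. Our results determine when such charts can be taken harmonic, or merely regular. For recent uses of renormalized harmonic or heat coordinates in integral curvature estimates, see \cite{X1,X2}.

\subsection{Main results}
Define the \emph{volume deficit} and its integral over scales by
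\begin{equation}
\delta(x,r):=1-\frac{\Hn(B_r(x))}{\omega_nr^n},\qquad D_x(r,R):=\int_r^R\delta(x,s)\frac{\di s}{s},
\end{equation}
where $\omega_n$ is the volume of the Euclidean unit ball. The Bishop inequality gives $\delta(x,s)\ge-C|K|s^2$ for small $s$, so $D_x(0,R)\in(-\infty,\infty]$ is well-defined. For a locally Lipschitz map $u=(u_1,\dots,u_k)$ put
\[
G_u:=\big(\langle\nabla u_i,\nabla u_j\rangle\big)_{ij},\qquad \Jac u:=\big(\textstyle\det_{g_X}u^*g_{\R^k}\big)^{1/2}.
\]
Thus $(\Jac u)^2$ is the sum of the principal $n\times n$ minors of $G_u$. We call a regular map $u:B_{8R}(x)\to\R^n$ an \emph{$\eta$-chart at $(x,R)$} if
\begin{equation}\label{eq:chart}
R^2|K|\le\eta,\quad \delta(x,8R)\le\eta,\quad R\|\Delta u_i\|_{L^\infty}\le\eta,\quad \fint_{B_{8R}(x)}|G_u-I|\di\Hn\le\eta.
\end{equation}
At a regular point, harmonic $\eta$-charts exist at all sufficiently small scales.

\begin{theorem}[Jacobian formula]\label{thm:jac}
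For all $n\ge2$ and $\epsilon\in(0,1)$ there exists $\eta=\eta(n,\epsilon)>0$ with the following property. Let $u$ be an $\eta$-chart at $(x,R)$ on a non-collapsed $\RCD(K,n)$ space, let $y\in B_R(x)$ and let $r\in(0,R]$. Then:
\begin{enumerate}
\item We have
\begin{equation}\label{eq:main}
\left|\log\fint_{B_r(y)}\Jac u\di\Hn+2D_y(r,R)\right|\le\epsilon\big(1+|D_y(r,R)|\big).
\end{equation}
\item We have $G_u\le(1+\epsilon)I$ a.e.\ on $B_{2R}(x)$, and whenever $\dist(y,z)=r$,
\begin{equation}\label{eq:dist}
(1-\epsilon)\fint_{B_r(y)}\Jac u\di\Hn\le\frac{|u(y)-u(z)|}{\dist(y,z)}\le1+\epsilon.
\end{equation}
\end{enumerate}
\end{theorem}

Note that \eqref{eq:main} is two-sided and involves only balls centered at $y$. It can be viewed as a counterpart, in all dimensions, of Reshetnyak's representation of the conformal factor of a surface as the logarithmic potential of its curvature \cite{R}. For example, on the cone of angle $2\pi(1-\delta)$, the conformal coordinate has Jacobian comparable to $r^{2\delta/(1-\delta)}$ at distance $r$ from the tip.

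For a regular map $F$, every point is a Lebesgue point of $G_F$ (Lemma \ref{lem:sup}). Thus $\Jac F(x)$ is defined at every $x$.

\begin{corollary}[Pointwise criterion]\label{cor:point}
Let $x$ be a point of a non-collapsed $\RCD(K,n)$ space $X$.
\begin{enumerate}
\item There exists a regular map $F$ near $x$ with $\Jac F(x)>0$ if and only if $D_x(0,1)<\infty$. In this case $F$ can be chosen harmonic and $\R^n$-valued.
\item If $X$ is compact and $x$ is a regular point, then for all $t>0$ and $\epsilon\in(0,1)$ there exists $C>1$ such that for all $r\in(0,1]$,
\[
C^{-1}e^{-(2+\epsilon)D_x(r,1)}\le\fint_{B_r(x)}\Jac\Phi_t\di\Hn\le Ce^{-(2-\epsilon)D_x(r,1)}.
\]
\end{enumerate}
\end{corollary}

For the global results, fix $K,n$ and $d,v>0$. Let $\M$ be \emph{any} family of compact non-collapsed $\RCD(K,n)$ spaces with diameter at most $d$ and volume at least $v$. For instance, $\M$ may consist of a single space, or of closed Riemannian manifolds.

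\begin{theorem}[Bi-Lipschitz embedding via eigenmap]\label{thm:bilip}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\displaystyle\sup_{X\in\M}\sup_{x\in X}\int_0^1\delta(x,s)\frac{\di s}{s}<\infty$.
\item[(b)] There exist $N,L$ such that $(\psi_1,\dots,\psi_N):X\to\R^N$ is an $L$-bi-Lipschitz embedding for every $X\in\M$.
\item[(c)] For some (equivalently, every) $t>0$, the maps $\Phi_t:X\to\ell^2$, $X\in\M$, are uniformly bi-Lipschitz embeddings.
\item[(d)] There exist $k,L$ such that every $X\in\M$ has a regular map $F:X\to\R^k$ with $|\nabla F_i|\le L$, $|\Delta F_i|\le L$ and $\Jac F\ge L^{-1}$ a.e.
\end{enumerate}
\end{theorem}

\begin{theorem}[Almost isometric embedding via eigenmap]\label{thm:iso}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\displaystyle\lim_{r\to0^+}\sup_{X\in\M}\sup_{x\in X}\int_0^r\delta(x,s)\frac{\di s}{s}=0$.
\item[(b)] $\sup_{X\in\M}\|\Phi_t^*g_{\ell^2}-g_X\|_{L^\infty}\to0$ as $t\to0^+$.
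\item[(c)] For every $\epsilon>0$ there exists $t_0>0$, and for every $t\in(0,t_0]$ there exists $N_0$, such that for all $N\ge N_0$ and $X\in\M$ the map $\Phi_{t,N}$ is a bi-Lipschitz embedding with $\|\Phi_{t,N}^*g_{\R^N}-g_X\|_{L^\infty}\le\epsilon$.
\item[(d)] For every $\epsilon>0$ there exist $k,L$ such that every $X\in\M$ has a regular map $F:X\to\R^k$ with $|\nabla F_i|\le L$, $|\Delta F_i|\le L$ and $\|F^*g_{\R^k}-g_X\|_{L^\infty}\le\epsilon$.
\item[(e)] For every $\epsilon>0$ there exists $r>0$ such that every ball of radius $r$ in every $X\in\M$ has a harmonic $(1+\epsilon)$-bi-Lipschitz homeomorphism onto an open subset of $\R^n$.
\end{enumerate}
\end{theorem}

Condition (c) is the conclusion of Portegies' theorem, and (e) is a lower bound on the $C^0$-harmonic radius. For manifolds with a common lower bound on the injectivity radius, \cite{AC} gives $|\delta(x,s)|\le Cs^{1/2}$, which is much stronger than (a).

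\begin{remark}
The absence of singular points does not imply the conditions of either theorem. Take a closed non-negatively curved surface of revolution $\di r^2+f(r)^2\di\theta^2$, smooth away from a pole $o$, with $f'(r)=1-1/\log(1/r)$ near $o$. All its tangent cones are $\R^2$, but $\delta(o,r)\sim1/\log(1/r)$. Hence no eigenmap is bi-Lipschitz, and the mean of $\Jac\Phi_t$ on $B_r(o)$ is $(\log(1/r))^{-2+o(1)}$. Our proofs use the Bishop inequality and the area formula, and we make no claim about collapsed spaces.
\end{remark}

\subsection{Outline of the proofs}
The transformation theorem of \cite{CJN} says that at each scale $r$, a linear renormalization $v$ of $u$ is close to an isometry. This is qualitative, and the errors cannot be added over infinitely many scales. The main point is to obtain an identity whose error is small \emph{compared with the deficit}.

Since $v$ is a homeomorphism, the integral of $r^{-n}\chi(|v|^2/r^2)\Jac v$ is exactly $1$ for a suitable cut-off $\chi$. We expand this identity to first order in $G_v-I$ and in $|v|^2-\dist(y,\cdot)^2$. The zeroth order term gives the volume deficit. By the Laplacian comparison theorem, the first order term is the logarithmic derivative of the determinant of the second moment matrix of $u$, up to a summable error.

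Two facts control the quadratic remainder. First, the oscillations of $G_v$, summed over scales, are bounded by the logarithm of the Jacobian itself (Lemma \ref{lem:sum}). To see this we follow the volume of the unit ball of the norm $\xi\mapsto\esssup_{B_r(y)}|\nabla\langle\xi,u\rangle|$, which is monotone in $r$. Second, the mean of $|G_v-I|^2$ is much smaller than that of $|G_v-I|$, although $G_v$ may degenerate (Lemma \ref{lem:JN}). Thus the remainder can be absorbed.

Theorem \ref{thm:jac} applies to regular maps, not only to harmonic ones. We can therefore apply it to finite sums of eigenfunctions, and to a chart perturbed by an arbitrary regular map. These two applications give the two directions of Theorems \ref{thm:bilip} and \ref{thm:iso}.

\subsection{Organization}
Section \ref{sec:pre} collects the facts on $\RCD$ spaces that we use. Theorem \ref{thm:jac} is proved in Section \ref{sec:jac}. In Section \ref{sec:eig} we construct charts from eigenfunctions and prove Corollary \ref{cor:point}. Sections \ref{sec:bilip} and \ref{sec:iso} contain the proofs of Theorems \ref{thm:bilip} and \ref{thm:iso}.

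\section{Preliminaries}\label{sec:pre}
All spaces are non-collapsed $\RCD(K,n)$ spaces, and after rescaling we assume $K\in[-1,0]$. Integrals are taken with respect to $\Hn$ unless another measure is shown. For matrices, $|\cdot|$ is the operator norm. In Sections \ref{sec:pre} and \ref{sec:jac}, $c$ and $C$ denote positive constants depending only on $n$.

\subsection{Structure of non-collapsed $\RCD$ spaces}
We use the following known facts.

\smallskip\noindent\emph{Volume} \cite{DG}. The Bishop and Bishop-Gromov inequalities give
\begin{equation}\label{eq:BG}
-C|K|s^2\le\delta(x,s)\le\delta(x,r)+C|K|r^2,\qquad0<s\le r\le40.
\end{equation}
A sequence of pointed spaces whose unit balls have volume bounded below subconverges, in the pointed measured Gromov-Hausdorff sense, to a non-collapsed space. In particular, volumes of balls converge. If $K=0$ and $\delta(x,2R)=0$, then $B_R(x)$ is isometric to a Euclidean ball. A point $x$ is \emph{regular}, that is, its tangent cones are $\R^n$, if and only if $\delta(x,r)\to0$ as $r\to0^+$. An open set on which $\delta(\cdot,r)\le c$ for all $r\le1$ is a topological $n$-manifold \cite{CC,KM}.

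\smallskip\noindent\emph{Area formula.} If $F$ is a Lipschitz map to $\R^k$, injective on a Borel set $A$, then for Borel $\phi\ge0$,
\begin{equation}\label{eq:area}
\int_A(\phi\circ F)\Jac F=\int_{F(A)}\phi\di\Hn.
\end{equation}
This follows from the Euclidean area formula, because $X$ is covered up to a null set by Borel sets that are $(1+\epsilon)$-bi-Lipschitz to subsets of $\R^n$ \cite{MN}, and $|\nabla f|$ agrees a.e.\ with the local slope of a Lipschitz function $f$ \cite{Ch}.

\smallskip\noindent\emph{Laplacian comparison} \cite{G15}. For $\rho=\dist(y,\cdot)$, the distributional Laplacian $\mathbf{\Delta}\rho^2$ is a Radon measure, it obeys the chain rule, and
\begin{equation}\label{eq:nu}
\nu:=2n\Hn-\mathbf{\Delta}\rho^2\ge-C|K|\rho^2\,\Hn.
\end{equation}

\smallskip\noindent\emph{Heat flow} \cite{JLZ}. The heat kernel $p(z,w,t)$ has two-sided Gaussian bounds, and $\sqrt t|\nabla_zp|$ and $t|\Delta_zp|$ have Gaussian upper bounds. Summing over dyadic annuli shows that the heat flow $P_t$ satisfies
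\begin{equation}\label{eq:gauss}
c\fint_{B_s(y)}h\le P_{s^2}h(z)\le C\sum_{j\ge0}e^{-c4^j}\fint_{B_{2^js}(y)}h
\end{equation}
for bounded $h\ge0$, $s\le1$ and $z\in B_s(y)$. Heat kernels converge locally uniformly along convergent sequences of spaces \cite{AHT}.

\subsection{Regular functions}
On a ball, bounds on $\fint|\nabla f|^2$ and $\|\Delta f\|_{L^\infty}$ give a Lipschitz bound for $f$ on smaller concentric balls; see \cite{J} and \cite[Prop.3.2]{HP}. Along a convergent sequence of spaces, functions with such uniform bounds, normalized to vanish at the centers, subconverge locally uniformly and strongly in $H^{1,2}_{\mathrm{loc}}$. Their Laplacians converge weakly, and the scalar products of their gradients converge strongly in $L^1_{\mathrm{loc}}$ \cite[Thm.4.4]{AH}. Conversely, a harmonic function on a limit ball is such a limit of harmonic functions on any smaller concentric ball \cite[Prop.4.12]{AH}. With volume rigidity, this shows that for every $\eta>0$ there exists $\sigma>0$ such that
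\begin{equation}\label{eq:exist}
|K|\le\sigma,\ \ \delta(x,40)\le\sigma\ \Longrightarrow\ \exists\,h:B_{19}(x)\to\R^n\text{ harmonic},\ \fint_{B_{19}(x)}|G_h-I|\le\eta.
\end{equation}

We call $f\in D(\Delta)$ \emph{$L$-regular} if $|\nabla f|\le L$ and $|\Delta f|\le L$ a.e.\ on $X$. For $R\in[1,9]$ there is a $C$-regular cut-off function equal to $1$ on $B_R(x)$ and supported in $B_{2R}(x)$ \cite[Lem.3.1]{MN}.

For $t\le1$ we have $|\nabla P_tf|^2\le e^{-2Kt}P_t|\nabla f|^2$ and $|\nabla P_th|\le Ct^{-1/2}\|h\|_{L^\infty}$ \cite{AGS}. Since $P_tf-f=\int_0^tP_{t'}\Delta f\di t'$, an $L$-regular function $f$ satisfies, for $s\le1$ and a.e.\ on $X$,
\begin{equation}\label{eq:sub}
|\nabla(P_{s^2}f-f)|\le CLs,\qquad|\nabla f|^2\le P_{s^2}|\nabla f|^2+CL^2s.
\end{equation}

The next lemma is a quantitative form of a familiar mean value property of bounded subharmonic functions. Compare with \cite{Li,CCM}.

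\begin{lemma}\label{lem:sup}
Let $f$ be $L$-regular and put $M(s):=\esssup_{B_s(y)}|\nabla f|^2$. Then for $s\le1$,
\begin{equation}\label{eq:sup}
M(s)-\fint_{B_s(y)}|\nabla f|^2\le C\sum_{j\ge1}e^{-c4^j}\big(M(2^js)-M(s)\big)+CL^2s.
\end{equation}
In particular, every point in the domain of a regular map $F$ is a Lebesgue point of $G_F$.
\end{lemma}
\begin{proof}
Put $h:=|\nabla f|^2-M(s)$. By \eqref{eq:sub}, $h\le P_{s^2}h_+-P_{s^2}h_-+CL^2s$. Apply \eqref{eq:gauss} to $h_\pm$ and take the essential supremum over $B_s(y)$, which is $0$ for $h$. This gives \eqref{eq:sup}. Since $M$ is monotone and bounded, the right-hand side tends to $0$ as $s\to0^+$. The last statement follows by cutting off and polarization.
\end{proof}

The following two lemmas are variants of arguments in \cite{HS,HP}.

\begin{lemma}\label{lem:reg}
If $F$ is regular near $x$ and $\Jac F(x)>0$, then $x$ is a regular point.
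\end{lemma}
\begin{proof}
The matrix $G_F(x)$ has rank at least $n$. Hence some $n$ linear combinations of the components of $F$ form a map $u$ with $G_u(x)=I$. By Lemma \ref{lem:sup}, the blow-ups of $u$ subconverge on any tangent cone to $n$ harmonic functions with orthonormal gradients. The cone is an $\RCD(0,n)$ space, so it is $\R^n$ by the splitting theorem; see \cite{G13} and \cite[Lem.1.21]{ABS}.
\end{proof}

\begin{lemma}\label{lem:usc}
Let $(X_i,z_i)$ converge to $(X,z)$, and let $L$-regular functions $f_i$ converge locally uniformly to $f$. If $|\nabla f|\le a$ a.e.\ on $B_{2R}(z)$, then $\limsup_i\|\nabla f_i\|_{L^\infty(B_R(z_i))}\le a$.
\end{lemma}
\begin{proof}
The functions $h_i:=(|\nabla f_i|^2-a^2)_+\le L^2$ satisfy $\int_{B_{3R/2}(z_i)}h_i\to0$. By \eqref{eq:gauss} and \eqref{eq:sub}, for every small $s>0$,
\[
\limsup_i\|\nabla f_i\|^2_{L^\infty(B_R(z_i))}\le a^2+CL^2\big(e^{-cR^2/s^2}+s\big).
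\]
Let $s\to0^+$.
\end{proof}

\section{Jacobian formula}\label{sec:jac}
In this section we prove Theorem \ref{thm:jac}. By scaling we take $R=1$. Multiplying $u-u(x)$ by a cut-off function equal to $1$ on $B_3(x)$, we may assume that the components of $u$ are $C$-regular on $X$, and that
\begin{equation}\label{eq:setting}
|K|\le\eta,\quad\delta(x,8)\le\eta,\quad\|\Delta u_i\|_{L^\infty(B_3(x))}\le\eta,\quad\int_{B_3(x)}|G-I|\le C\eta,
\end{equation}
where $G:=G_u$. We fix $\tau>0$, smaller than a dimensional constant, and take $\eta\le\tau$ sufficiently small depending on $n$ and $\tau$.

\subsection{Transformation}
The following proposition is essentially the transformation theorem of \cite{CJN,BNS,HP}. We include the proof of the form that we need.

\begin{proposition}\label{prop:trans}
If $\eta$ is small enough, then $G\le(1+\tau)I$ a.e.\ on $B_2(x)$, and the following holds for all $y\in B_2(x)$ and $0<s\le r\le1$. We have $|\delta(y,r)|\le\tau$, the matrix $\G_r:=\fint_{B_r(y)}G$ is invertible, and $T_r:=\G_r^{-1/2}$ satisfies
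\begin{gather}
\alpha(r):=\fint_{B_r(y)}|T_rGT_r-I|\le\tau,\label{eq:T1}\\
\tfrac12(s/r)^{1/2}\,\G_r\le\G_s\le2(r/s)^{1/2}\,\G_r,\qquad|T_r|^2\le4r^{-1/2},\label{eq:T2}\\
\big||T_r(u(z)-u(y))|-\dist(y,z)\big|\le\tau r\quad\text{if }\dist(y,z)\le r.\label{eq:T3}
\end{gather}
\end{proposition}
\begin{proof}
Consider any sequence $(X_i,x_i,u_i)$ as in \eqref{eq:setting} with $\eta_i\to0$, and any $y_i\in B_2(x_i)$. After passing to a subsequence, $B_4(x_i)$ converges to a Euclidean ball. On $B_3$ the maps $u_i$ converge to a harmonic map with orthonormal gradients, that is, to an affine isometry. Lemma \ref{lem:usc} gives the bound on $G$. Volume convergence and \eqref{eq:BG} give $\sup_{r\le1}|\delta(y_i,r)|\to0$. Moreover, \eqref{eq:T1} and \eqref{eq:T3} hold for large $i$, uniformly for radii bounded away from $0$.

By volume doubling,
\begin{equation}\label{eq:step}
|T_r\G_sT_r-I|\le C\alpha(r),\qquad r/2\le s\le r.
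\end{equation}
Iterating this shows that if \eqref{eq:T1} holds on an interval $[r_*,1]$, then so does \eqref{eq:T2}.

Now suppose that $r_i\to0^+$ and that \eqref{eq:T1} holds at $y_i$ on $[r_i,1]$. The spaces $(X_i,r_i^{-1}\dist_i,y_i)$ converge to $\R^n$. On them, the maps $v_i:=r_i^{-1}T_{r_i}(u_i-u_i(y_i))$ satisfy
\[
|\Delta v_i|\le Cr_i^{3/4},\qquad\fint_{B_1}G_{v_i}=I,\qquad\fint_{B_S}G_{v_i}\le2S^{1/2}I\quad(1\le S\le r_i^{-1}).
\]
Every limit is a harmonic map on $\R^n$ whose gradient grows sublinearly, and hence is a linear isometry. Therefore $\alpha(r_i)\to0$, and the left-hand side of \eqref{eq:T3} at $r=r_i$ is $o(r_i)$, uniformly in $z$.

If \eqref{eq:T1} failed along a sequence, we could take $r_i>0$ minimal such that it holds on $[r_i,1]$. Then $r_i\to0$, and continuity in $r$ gives $\alpha(r_i)=\tau$, a contradiction. Thus \eqref{eq:T1} and \eqref{eq:T2} hold at all radii. The same blow-up, now along arbitrary $r_i\to0^+$, proves \eqref{eq:T3}.
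\end{proof}

In particular, $B_2(x)$ is a topological manifold. From now on we fix $y\in B_1(x)$ and write $B_r:=B_r(y)$, $\delta(r):=\delta(y,r)$ and $D:=D_y$.

\subsection{Oscillation of the Gram matrix}
Put
\[
\beta(r):=\esssup_{B_r}|T_rGT_r|-1\ge0.
\]
The matrix $(1+\beta(r))I-T_rGT_r$ is non-negative on $B_r$ and has mean $\beta(r)I$. Taking its trace shows that $\alpha(r)\le(n+1)\beta(r)$.

\begin{lemma}\label{lem:sum}
For all $r\in(0,1]$ we have $\beta(r)\le C(\tau+r^{1/2})$ and
\begin{equation}\label{eq:sum}
\int_r^1\beta(s)\frac{\di s}{s}\le C\big(1+|\log\det\G_r|\big).
\end{equation}
\end{lemma}
\begin{proof}
Fix $s\le1$. For a unit vector $\zeta\in\R^n$, the function $f_\zeta:=\langle T_s\zeta,u\rangle$ is $L$-regular with $L^2s\le Cs^{1/2}$, by \eqref{eq:T2}. If $2^js\le1$, then \eqref{eq:T2} and \eqref{eq:step} give, by telescoping,
\[
\fint_{B_{2^js}}|T_sGT_s-I|\le C2^j\sum_{i=0}^j\alpha(2^is).
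\]
If $2^js>1$, then the left-hand side is at most $Cs^{-1/2}\le C2^js^{1/2}$. Applying \eqref{eq:sub} to $f_\zeta$ and using \eqref{eq:gauss}, we obtain
\begin{equation}\label{eq:beta}
\beta(s)\le C\sum_{j\ge0,\ 2^js\le1}2^{-j}\alpha(2^js)+Cs^{1/2}.
\end{equation}
This proves the first assertion, and reduces \eqref{eq:sum} to the same estimate for $\alpha$.

For $t>0$ and $\xi\in\R^n$ define
\[
M_t(\xi):=\esssup_{B_t}|\nabla\langle\xi,u\rangle|^2,\qquad\Lambda(t):=-\log\mathcal{L}^n\big(\{\xi:M_t(\xi)\le1\}\big).
\]
The function $\Lambda$ is non-decreasing. Since $M_t(\xi)\le C|\xi|^2$ and $M_r(\xi)\ge\langle\G_r\xi,\xi\rangle$,
\begin{equation}\label{eq:Lambda}
\sup_t\Lambda(t)-\Lambda(r)\le C+\tfrac12|\log\det\G_r|.
\end{equation}
Put $m_j(\zeta):=M_{2^js}(T_s\zeta)$ for $\zeta\in\mathbb{S}^{n-1}$. By \eqref{eq:T2} and the bound $\beta\le C$, we have $1\le m_0\le m_j\le C2^j$. In polar coordinates,
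\[
e^{-\Lambda(2^js)}=\omega_n\det T_s\fint_{\mathbb{S}^{n-1}}m_j^{-n/2}\di\zeta.
\]
Therefore
\[
\fint_{\mathbb{S}^{n-1}}(m_j-m_0)\di\zeta\le C2^{nj}\fint_{\mathbb{S}^{n-1}}\big(m_0^{-n/2}-m_j^{-n/2}\big)\di\zeta\le C2^{nj}\big(\Lambda(2^js)-\Lambda(s)\big).
\]
On $B_s$, the function $|\nabla f_\zeta|^2$ has mean $1$ and essential supremum $m_0(\zeta)$. Hence $\fint_{B_s}\big||\nabla f_\zeta|^2-1\big|\le2(m_0(\zeta)-1)$. Also, $Q\mapsto\fint_{\mathbb{S}^{n-1}}|\langle Q\zeta,\zeta\rangle|\di\zeta$ is a norm on symmetric matrices. Averaging \eqref{eq:sup} over $\zeta$ thus yields
\[
\alpha(s)\le C\fint_{\mathbb{S}^{n-1}}(m_0-1)\di\zeta\le C\sum_{j\ge1}2^{-j}\big(\Lambda(2^js)-\Lambda(s)\big)+Cs^{1/2}.
\]
Finally, $\int_r^1(\Lambda(2^js)-\Lambda(s))\di s/s\le j(\sup\Lambda-\Lambda(r))$. We conclude by \eqref{eq:Lambda}.
\end{proof}

Put $r_0:=\tau^2$. For $r\le r_0$ we have $\beta(r)\le C\tau$, and in particular
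\begin{equation}\label{eq:two}
0\le T_rGT_r\le2I\quad\text{a.e. on }B_r.
\end{equation}
The next proof is a stopping time argument in the style of John-Nirenberg \cite{JN}.

\begin{lemma}\label{lem:JN}
For $r\le r_0$ we have $\fint_{B_{r/3}}|T_rGT_r-I|^2\le C\tau^{1/3}\alpha(r)$.
\end{lemma}
\begin{proof}
Let $f:=|T_rGT_r-I|$ and $\lambda:=\tau^{1/3}$. Then $f\le1$ on $B_r$. Let $z\in B_{r/3}$ be a Lebesgue point of $f$ with $f(z)>\lambda$. For $s\in[r/10,r/2]$ we have $\fint_{B_s(z)}f\le C\tau<\lambda/2$. Hence there is a largest $s_z<r/10$ with $\fint_{B_{s_z}(z)}f=\lambda/2$.

Choose disjoint balls $B^i$ among the $B_{s_z}(z)$ such that the balls $5B^i\subset B_r$ cover all these points $z$. Then $\sum_i\Hn(B^i)\le2\lambda^{-1}\int_{B_r}f$. Let $Q_i$ be the mean of $T_rGT_r$ on $5B^i$. The maximality of $s_z$ gives $|Q_i-I|\le\lambda/2$. Applying \eqref{eq:T1} to the ball $5B^i$ gives
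\[
\fint_{5B^i}|T_rGT_r-Q_i|\le|Q_i|\tau\le2\tau.
\]
On $\{f>\lambda\}$ the integrand exceeds $\lambda/2$. Thus
\[
\Hn\big(\{f>\lambda\}\cap B_{r/3}\big)\le\frac{4\tau}{\lambda}\sum_i\Hn(5B^i)\le\frac{C\tau}{\lambda^2}\int_{B_r}f.
\]
It follows that $\int_{B_{r/3}}f^2\le(\lambda+C\tau\lambda^{-2})\int_{B_r}f$.
\end{proof}

\subsection{Second moments}
Let $\chi(\sigma)$ be the multiple of $(1-16\sigma)_+^4$ with $\int_{\R^n}\chi(|z|^2)\di z=1$, and let $\kappa:=-\chi'\ge0$. Then $\int_{\R^n}|z|^2\kappa(|z|^2)\di z=n/2$. With $\rho:=\dist(y,\cdot)$ put
\[
\chi_r:=r^{-n}\chi(\rho^2/r^2),\quad\kappa_r:=r^{-n}\kappa(\rho^2/r^2),\quad\mu(r):=\int\chi_r,\quad q(r):=r^{-2}\int\rho^2\kappa_r.
\]
The functions $\chi_r$ and $\kappa_r$ vanish outside $B_{r/4}$. By the layer cake formula,
\begin{equation}\label{eq:mu}
1-\mu(r)=\int_0^{1/4}\delta(tr)\di\pi(t),\qquad\di\pi:=2\omega_nt^{n+1}\kappa(t^2)\di t,
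\end{equation}
and $\pi$ is a probability measure. In the same way, $q(r)$ and $\int\kappa_r$ differ from their Euclidean values by at most $C\sup_{s\le r/4}|\delta(s)|$. Direct differentiation, with the chain rule and $|\nabla\rho|=1$, gives
\begin{equation}\label{eq:kernel}
r\mu'(r)=2q(r)-n\mu(r),\qquad(r\partial_r\kappa_r)\,\Hn=\frac{r^2}{2}\mathbf{\Delta}\chi_r-\frac12\kappa_r\,\nu,
\end{equation}
where $\nu$ is the measure in \eqref{eq:nu}.

Define the error terms
\[
\gamma(r):=r^{-n}|\nu|(B_r)+r^{1/2},\qquad w(r):=\beta(r)+\gamma(r)+\sup_{s\le r}|\delta(s)|,\qquad W(r):=\sum_{j\ge0}2^{-j}w(2^{-j}r).
\]

\begin{lemma}\label{lem:W}
For $r\le r_0$ we have $W(r)\le C\tau$, and
\[
\int_0^{r_0}\gamma(s)\frac{\di s}{s}\le C\tau,\qquad\int_r^{r_0}W(s)\frac{\di s}{s}\le C\big(1+|\log\det\G_r|+|D(r,1)|\big).
\]
\end{lemma}
\begin{proof}
Integrating \eqref{eq:kernel} over $X$ gives $\int\kappa_s\di\nu=-2s\frac{\di}{\di s}\int\kappa_s$. Since $|\delta|\le\tau$, the integral of $\int\kappa_s\di\nu$ against $\di s/s$ over any compact subinterval of $(0,1]$ is at most $C\tau$. By \eqref{eq:nu} and the bound $\kappa_{8s}\ge cs^{-n}$ on $B_s$,
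\[
s^{-n}|\nu|(B_s)\le C\int\kappa_{8s}\di\nu+C\eta s^2.
\]
Hence $\int_0^{2r_0}\gamma(s)\di s/s\le C\tau$. Since $\gamma(r)\le C\int_r^{2r}\gamma(s)\di s/s$, we get $w\le C\tau$ and $W\le C\tau$ on $(0,r_0]$. Consequently
\[
\int_r^{r_0}W(s)\frac{\di s}{s}\le2\int_r^{r_0}w(s)\frac{\di s}{s}+C\tau.
\]
Now use Lemma \ref{lem:sum} and the bound $\sup_{t\le s}|\delta(t)|\le\delta(s)+C\eta s^2$, which follows from \eqref{eq:BG}.
\end{proof}

Let $\tilde u:=u-u(y)$ and define the symmetric matrices
\begin{gather*}
H(r):=r^{-2}\int(\tilde u\otimes\tilde u)\,\kappa_r,\qquad A(r):=\int G\,\chi_r,\\
E(r):=\frac12\int(\tilde u\otimes\Delta u+\Delta u\otimes\tilde u)\,\chi_r-\frac{1}{2r^2}\int(\tilde u\otimes\tilde u)\,\kappa_r\di\nu.
\end{gather*}
We have $\Delta(\tilde u_i\tilde u_j)=2G_{ij}+\tilde u_i\Delta u_j+\tilde u_j\Delta u_i$. Testing \eqref{eq:kernel} against $\tilde u_i\tilde u_j$ therefore gives
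\begin{equation}\label{eq:ODE}
rH'(r)+2H(r)=A(r)+E(r).
\end{equation}

\begin{lemma}\label{lem:moment}
Let $r\le r_0$ and put $T:=T_r$, $v:=T\tilde u$ and $\theta:=|v|^2-\rho^2$. Then $|TE(r)T|\le C\gamma(r)$, and
\begin{equation}\label{eq:moment}
|TA(r)T-I|+|2TH(r)T-I|+r^{-2}\fint_{B_{r/3}}|\theta|\le CW(r).
\end{equation}
\end{lemma}
\begin{proof}
On $B_r$ we have $G_v\le(1+\beta(r))I$. Geodesics from $y$ to points of $B_r$ stay in $B_r$, so the local Sobolev-to-Lipschitz property gives
\begin{equation}\label{eq:oneside}
|v|^2\le(1+\beta(r))\rho^2\quad\text{on }B_r.
\end{equation}

Put $r_j':=2^{-j}r$ and let $s\in[r_j',2r_j']$, where $j\ge0$. The functions $\chi_s$ and $\kappa_s$ are bounded by $C(r_j')^{-n}$ and vanish outside $B_{r_j'}$. From \eqref{eq:oneside} and $|\Delta v|\le Cr^{-1/4}$ we obtain $|TE(s)T|\le C\gamma(r_j')$. Next write
\[
TA(s)T-I=\int T(G-\G_{r_j'})T\,\chi_s+(\mu(s)-1)\,T\G_{r_j'}T+\sum_{i<j}T(\G_{r_{i+1}'}-\G_{r_i'})T.
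\]
By \eqref{eq:two}, $|TT_{r_i'}^{-1}|^2=|T\G_{r_i'}T|\le2$. Hence \eqref{eq:step} and \eqref{eq:mu} give $|TA(s)T-I|\le C\sum_{i\le j}w(r_i')$. Integrating \eqref{eq:ODE} from $0$ yields
\[
2H(t)=t^{-2}\int_0^t\big(A(s)+E(s)\big)\,2s\di s.
\]
For $t\in\{r,2r\}$, the interval $[r_j',2r_j']$ has weight at most $C4^{-j}$ in this average. Therefore $|2TH(t)T-I|\le CW(r)$ for both values of $t$. In particular
\[
\left|(2r)^{-2}\int\theta\,\kappa_{2r}\right|=\big|\tr(TH(2r)T)-q(2r)\big|\le CW(r).
\]
By \eqref{eq:oneside} we have $|\theta|\le2\beta(r)r^2-\theta$ on $B_r$. Since $\kappa_{2r}\ge cr^{-n}$ on $B_{r/3}$, the bound for $\theta$ follows.
\end{proof}

The following identity is the heart of the proof. The implied constants in $O(\cdot)$ depend only on $n$.

\begin{proposition}\label{prop:key}
For $r\le r_0$ we have
\begin{equation}\label{eq:key}
r\frac{\di}{\di r}\log\det H(r)=4\big(1-\mu(r)\big)-2r\mu'(r)+O\big(\tau^{1/3}W(r)+\gamma(r)\big).
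\end{equation}
\end{proposition}
\begin{proof}
We use the notation of Lemma \ref{lem:moment}, and write $A_v,H_v,E_v$ for $TA(r)T$, $TH(r)T$, $TE(r)T$.

The map $v$ is injective on $B_r$: for $z\ne z'$, apply \eqref{eq:T3} with center $z$ and radius $\dist(z,z')$. By invariance of domain, $v$ is open on $B_r$. By \eqref{eq:T3}, $|v|>r/3$ on $\{\rho=r/2\}$. Hence $v(B_{r/2})\cap B_{r/3}(0)$ is open and closed in the Euclidean ball $B_{r/3}(0)$. It contains $0$, so it is the whole ball. Also, $|v|>r/4$ on $B_r\setminus B_{r/3}$. The area formula \eqref{eq:area} now gives the exact identity
\begin{equation}\label{eq:one}
\int_{B_{r/3}}r^{-n}\chi(|v|^2/r^2)\Jac v=1.
\end{equation}

By Taylor's formula and \eqref{eq:two},
\begin{align*}
r^{-n}\chi(|v|^2/r^2)&=\chi_r-r^{-2}\theta\,\kappa_r+O(r^{-n-4}\theta^2),\\
\Jac v&=1+\tfrac12\tr(G_v-I)+O(|G_v-I|^2).
\end{align*}
We have $|\theta|\le3\tau r^2$ on $B_r$ by \eqref{eq:T3}. Thus Lemmas \ref{lem:JN} and \ref{lem:moment} show that
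\[
\fint_{B_{r/3}}\big(r^{-4}\theta^2+|G_v-I|^2\big)\le C\tau^{1/3}W(r).
\]
Inserting the two expansions in \eqref{eq:one}, we find
\[
1=\mu+\tfrac12(\tr A_v-n\mu)-(\tr H_v-q)+O(\tau^{1/3}W).
\]
By \eqref{eq:kernel}, this means that
\begin{equation}\label{eq:trace}
\tr(A_v-2H_v)=2(1-\mu)-r\mu'+O(\tau^{1/3}W).
\end{equation}
On the other hand, \eqref{eq:moment} gives $H_v^{-1}=2I+O(W)$ and $A_v-2H_v=O(W)$. Hence by \eqref{eq:ODE},
\[
r\frac{\di}{\di r}\log\det H=\tr\big(H_v^{-1}(A_v-2H_v+E_v)\big)=2\tr(A_v-2H_v)+O(W^2+\gamma).
\]
Since $W\le C\tau$, the proposition follows from \eqref{eq:trace}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:jac}}
Put $J(r):=\fint_{B_r}\Jac u$. Decreasing $\eta$ with $r_0$ fixed, we may assume, by \eqref{eq:setting} and volume convergence, that
\begin{equation}\label{eq:top}
|\log J(r)|+|\log\det\G_r|+|D(r,1)|\le\tau\qquad(r_0\le r\le1).
\end{equation}
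For $r\le r_0$, the estimates \eqref{eq:T1}, \eqref{eq:two} and \eqref{eq:moment} give
\begin{equation}\label{eq:three}
2\log J(r)=\log\det\G_r+O(\tau)=\log\det(2H(r))+O(\tau).
\end{equation}
Since $|\delta|\le\tau$ and $\int|\log t|\di\pi(t)<\infty$, formula \eqref{eq:mu} implies $|\mu-1|\le\tau$ and
\[
\int_r^{r_0}\big(1-\mu(s)\big)\frac{\di s}{s}=\int_0^{1/4}D(tr,tr_0)\di\pi(t)=D(r,r_0)+O(\tau).
\]
Now integrate \eqref{eq:key} against $\di s/s$ over $[r,r_0]$. Using Lemma \ref{lem:W}, \eqref{eq:top} and \eqref{eq:three}, we obtain
\[
|\log J(r)+2D(r,1)|\le C\tau^{1/3}\big(1+|\log J(r)|+|D(r,1)|\big).
\]
By \eqref{eq:top} this also holds for $r\ge r_0$. For small $\tau$ the term $|\log J(r)|$ can be absorbed, and \eqref{eq:main} follows.

The bound on $G$ in (2) is contained in Proposition \ref{prop:trans}. It shows that all eigenvalues of $T_r^{-1}$ are at most $1+\tau$. Their product is $(1+O(\tau))J(r)$, by \eqref{eq:top} and \eqref{eq:three}. Hence each of them is at least $(1-C\tau)J(r)$, and \eqref{eq:dist} follows from \eqref{eq:T3}. \qed

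\section{Eigenmap}\label{sec:eig}
\subsection{Upper bound for regular maps}
The upper bound in Theorem \ref{thm:jac} extends to maps that are not charts.

\begin{proposition}\label{prop:upper}
For every $\epsilon\in(0,1)$ there exist $\sigma,C>0$, depending only on $n$ and $\epsilon$, with the following property. Assume that $|K|\le\sigma$ and $\delta(x,40)\le\sigma$. Let $f:B_8(x)\to\R^n$ be regular with $|\nabla f_i|\le L_i$ and $|\Delta f_i|\le L_i$. Then
\[
\fint_{B_r(x)}\Jac f\le CL_1\cdots L_n\,e^{-(2-\epsilon)D_x(r,1)},\qquad0<r\le1.
\]
\end{proposition}
\begin{proof}
By homogeneity we may assume $L_i=1$. Let $\eta=\eta(n,\epsilon)$ be as in Theorem \ref{thm:jac}. By \eqref{eq:exist}, for small $\sigma$ there is a harmonic $(\eta/2)$-chart $h$ at $(x,1)$. For some $a=a(n,\epsilon)>0$, all the maps $u^j:=h+jaf$, $0\le j\le n$, are then $\eta$-charts.

The $n$-form $\di(h_1+sf_1)\wedge\dots\wedge\di(h_n+sf_n)$ is a polynomial in $s$ of degree at most $n$, and its coefficient of $s^n$ is $\di f_1\wedge\dots\wedge\di f_n$. Taking the $n$-th finite difference and then pointwise norms gives
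\[
n!\,a^n\Jac f\le\sum_{j=0}^n\binom nj\Jac u^j.
\]
Apply \eqref{eq:main} to each $u^j$, noting that $D_x(r,1)\ge-C\sigma$.
\end{proof}

\subsection{Charts by eigenfunctions}
Let $\M$ be as in the introduction. From now on, constants may depend on $\M$. Uniformly over $\M$, the eigenvalue $\lambda_i$ is comparable to $i^{2/n}$, and $\|\psi_i\|_{L^\infty}+\|\nabla\psi_i\|_{L^\infty}$ grows at most polynomially in $i$; see \cite{AHPT,JLZ}. Hence for each $t>0$,
\begin{equation}\label{eq:tail}
\lim_{N\to\infty}\sup_{X\in\M}\sum_{i>N}e^{-\lambda_it}\big(\|\psi_i\|_{L^\infty}+\|\nabla\psi_i\|_{L^\infty}+\|\Delta\psi_i\|_{L^\infty}\big)=0.
\end{equation}
We say that $\M$ is \emph{uniformly Reifenberg flat} if $\sup_{X\in\M}\sup_{x\in X}|\delta(x,r)|\to0$ as $r\to0^+$.

\begin{lemma}\label{lem:eig}
For every $\eta>0$ there exists $\sigma>0$ such that for every $R>0$ there exist $N,C$ with the following property. If $x\in X\in\M$, $R^2|K|\le\sigma$ and $\delta(x,40R)\le\sigma$, then there is an $n\times N$ matrix $Q$ with $|Q|\le C$ such that $Q(\psi_1,\dots,\psi_N)$ is an $\eta$-chart at $(x,R)$.
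\end{lemma}
\begin{proof}
Work first in the metric $R^{-1}\dist$. Take $h$ as in \eqref{eq:exist}, and let $f$ be the product of $h-h(x)$ with a cut-off function equal to $1$ on $B_9(x)$. The components of $f$ are $C(n)$-regular, and they are harmonic on $B_9(x)$. By \eqref{eq:gauss} and \eqref{eq:sub}, on $B_8(x)$ we have
\[
|\Delta P_{s^2}f|=|P_{s^2}\Delta f|\le C(n)e^{-c/s^2},\qquad|\nabla(P_{s^2}f-f)|\le C(n)s.
\]
Thus $P_{s^2}f$ is an $(\eta/2)$-chart if $s$ and $\sigma$ are small, depending on $n$ and $\eta$. Return to the original metric, expand this map in eigenfunctions, discard the constant term, and truncate the series using \eqref{eq:tail}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:point}]
By \eqref{eq:BG},
\begin{equation}\label{eq:log}
\delta(x,r)\log(1/r)\le D_x(r,1)+C.
\end{equation}
So if $D_x(0,1)<\infty$, then $x$ is regular. By \eqref{eq:exist} there is a harmonic $\eta(n,1/2)$-chart $u$ at $(x,R)$ for some $R$, and $\Jac u(x)>0$ by \eqref{eq:main}.

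Conversely, suppose that $\Jac F(x)>0$. Then $x$ is regular by Lemma \ref{lem:reg}, and some $n$ components of $F$ have positive Jacobian at $x$. Proposition \ref{prop:upper}, applied to them at a small scale, shows that $D_x(0,1)<\infty$. This proves (1).

For (2), take $\M=\{X\}$, and let $u$ be an $\eta(n,\epsilon)$-chart given by Lemma \ref{lem:eig}. Then $u^*g_{\R^n}\le C\Phi_t^*g_{\ell^2}$, so the lower bound follows from \eqref{eq:main}. By the Cauchy-Binet formula, $\Jac\Phi_t$ is at most the sum of the Jacobians of all $n$-tuples of its components. Apply Proposition \ref{prop:upper} to each tuple at a fixed small scale. The resulting series converges by \eqref{eq:tail}, and this gives the upper bound.
\end{proof}

\section{Bi-Lipschitz embedding via eigenmap}\label{sec:bilip}
\begin{proof}[Proof of Theorem \ref{thm:bilip}]
\emph{(a) implies (b).} By \eqref{eq:log}, $\M$ is uniformly Reifenberg flat. Lemma \ref{lem:eig} provides $R,N$ and, at every $x\in X\in\M$, an $\eta(n,1/2)$-chart $Q(\psi_1,\dots,\psi_N)$ at $(x,R)$ with $|Q|\le C$. The numbers $|D_x(r,R)|$ are uniformly bounded. Thus Theorem \ref{thm:jac} gives
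\begin{equation}\label{eq:lower}
\sum_{i=1}^N|\psi_i(x)-\psi_i(z)|^2\ge c\,\dist(x,z)^2
\end{equation}
whenever $\dist(x,z)\le R$.

If $\dist(x,z)>R$, let $f:=\dist(x,\cdot)$. The Gaussian bounds give $|P_{s^2}f-f|\le Cs$. Hence $P_{s^2}f(z)-P_{s^2}f(x)\ge R/2$ for a uniform $s>0$. Truncating the expansion of $P_{s^2}f$ by \eqref{eq:tail} gives \eqref{eq:lower} in this case too, after increasing $N$ and decreasing $c$. The upper Lipschitz bound follows from the gradient estimates for $\psi_i$.

\emph{(b) implies (c) for every $t$.} This is clear from \eqref{eq:tail} and the upper bound on $\lambda_N$.

\emph{(c) for some $t$ implies (d).} By \eqref{eq:tail}, the truncations $\Phi_{t,N}$ are uniformly bi-Lipschitz for some large $N$. Their Jacobians are bounded below by \eqref{eq:area}.

\emph{(d) implies (a).} We first show that $\M$ is uniformly Reifenberg flat. Otherwise there are $x_i\in X_i\in\M$ and $r_i\to0^+$ with $\delta(x_i,r_i)\ge c>0$. Pass to a limit $(X,x)$. By \eqref{eq:BG} and volume convergence, $x$ is not a regular point. The maps given by (d), normalized to vanish at $x_i$, subconverge to a regular map $F$ on $X$. Their Gram matrices converge strongly, so $\Jac F\ge L^{-1}$. This contradicts Lemma \ref{lem:reg}.

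We can therefore apply Proposition \ref{prop:upper}, with $\epsilon=1/2$ and at a uniform scale $R$, to all $n$-tuples of components of the maps in (d). The Cauchy-Binet formula gives
\[
L^{-1}\le\fint_{B_r(x)}\Jac F\le Ce^{-\frac32D_x(r,R)}
\]
for all $r\le R$ and $x\in X\in\M$. This proves (a).
\end{proof}

\section{Almost isometric embedding via eigenmap}\label{sec:iso}
\begin{proof}[Proof of Theorem \ref{thm:iso}]
Each of (a) and (d) implies the condition with the same label in Theorem \ref{thm:bilip}. By \eqref{eq:log}, each of them therefore implies that $\M$ is uniformly Reifenberg flat. Also, by \eqref{eq:BG}, in order to prove (a) it suffices to bound $D_x(0,r)$ from above.

\smallskip
\emph{(a) implies (e).} Given $\epsilon$, take $R$ so small that $|D_y(r,R)|\le\epsilon$ for all $y$ and $r\le R$, and that \eqref{eq:exist} provides a harmonic $\eta(n,\epsilon)$-chart $u$ at every $(x,R)$. By Theorem \ref{thm:jac}, $u$ is $(1+C\epsilon)$-bi-Lipschitz on $B_{R/2}(x)$. It is open by invariance of domain. For later use, note that the bounds $G_u\le(1+\epsilon)I$ and $\Jac u\ge1-C\epsilon$ also give
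\begin{equation}\label{eq:C0}
\|G_u-I\|_{L^\infty(B_R(x))}\le C\epsilon.
\end{equation}

\emph{(e) implies (a).} Given $\epsilon$, let $u$ be a chart on $B_r(x)$ as in (e), with constant $1+\epsilon'$ and with $r^2\le\epsilon'$. Since $u$ is open, $u(B_{r/2}(x))$ contains a Euclidean ball of radius $r/(2+2\epsilon')$. Thus $\delta(x,r/2)\le C\epsilon'$. The Lipschitz bound and \eqref{eq:area} give $|G_u-I|\le C\epsilon'$. Hence $u$ is a $C\epsilon'$-chart at $(x,r/16)$. If $\epsilon'$ is small enough, then \eqref{eq:main} gives $D_x(0,r/16)\le C\epsilon$, and (a) follows from \eqref{eq:BG}.

\smallskip
\emph{(a) implies (b).} Suppose not. Then there exist $\epsilon_0>0$, $t_i\to0^+$ and $x_i\in X_i\in\M$ such that the essential supremum of $|\Phi_{t_i}^*g_{\ell^2}-g_{X_i}|$ on every neighbourhood of $x_i$ is at least $\epsilon_0$. Multiply the distance of $X_i$ by $t_i^{-1/2}$. The rescaled spaces converge to $(\R^n,0)$. By \cite{AHPT}, the pull-back metric becomes
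\[
g_i':=c_n\int_{X_i}\di p_i(\cdot,y,1)\otimes\di p_i(\cdot,y,1)\di\Hn(y),
\]
where $p_i$ is the heat kernel of the rescaled space.

By \eqref{eq:C0} there are harmonic charts $u^i$ at $(x_i,1)$ with $u^i(x_i)=0$ and
\begin{equation}\label{eq:frame}
\Big\|\sum_{a=1}^n\di u^i_a\otimes\di u^i_a-g_{X_i}\Big\|_{L^\infty(B_1(x_i))}\to0.
\end{equation}
After cutting off outside $B_3(x_i)$, their components are $C$-regular. After passing to a subsequence and rotating $\R^n$, they converge on $B_3$ to the coordinate functions.

Let $p$ be the Euclidean heat kernel. Whenever $y_i\in X_i$ converge to $y\in\R^n$, the functions
\[
f_i:=p_i(\cdot,y_i,1)-\sum_a\partial_ap(0,y,1)\,u^i_a
\]
are $C$-regular, and they subconverge to a function whose gradient is at most $Cs$ on $B_{2s}(0)$ for every $s\le1$. Lemma \ref{lem:usc} gives $\limsup_i\|\nabla f_i\|_{L^\infty(B_s(x_i))}\le Cs$. The sequence $y_i$ is arbitrary, so this estimate is uniform for $y_i$ in a ball $B_S(x_i)$ of fixed radius.

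Integrate over this ball, and bound the integral over its complement by the Gaussian gradient estimate. Since
\[
c_n\int_{\R^n}\partial_ap(0,y,1)\,\partial_bp(0,y,1)\di y=\delta_{ab},
\]
we obtain from \eqref{eq:frame} that
\[
\limsup_i\|g_i'-g_{X_i}\|_{L^\infty(B_s(x_i))}\le C(S)s+Ce^{-cS^2}.
\]
For large $S$ and then small $s$, the right-hand side is less than $\epsilon_0$. This is a contradiction.

\smallskip
\emph{(a) implies (c).} Combine (b), which we have just proved, with \eqref{eq:tail} and Theorem \ref{thm:bilip}(b).

\emph{Each of (b) and (c) implies (d).} Take $F=\Phi_{t,N}$ and use \eqref{eq:tail}.

\smallskip
\emph{(d) implies (a).} Fix a small $\epsilon>0$. Take any $x_i\in X_i\in\M$ and $r_i\to0^+$, and let $F^i$ be the maps given by (d). It suffices to show that $D_{x_i}(0,r_i)\le C(n)\epsilon$ along a subsequence.

Replace $\dist_i$ by $r_i^{-1}\dist_i$ and $F^i$ by $r_i^{-1}(F^i-F^i(x_i))$. The spaces converge to $\R^n$. The maps subconverge to a Lipschitz harmonic map, hence to a linear map $B:\R^n\to\R^k$. The $n$ largest eigenvalues of $G_{F^i}$ lie in $[1-\epsilon,1+\epsilon]$. By strong convergence, the same holds for $BB^{\mathsf T}$.

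After a rotation of $\R^k=\R^n\times\R^{k-n}$, write $B=(B_0,0)$ and $F^i=(U^i,V^i)$. By Lemma \ref{lem:usc}, $\|\nabla V^i\|_{L^\infty(B_1(x_i))}\to0$. Hence $(U^i)^*g_{\R^n}\ge(1-2\epsilon)g_{X_i}$ on $B_1(x_i)$ for large $i$. For large $i$ the map $u^i:=B_0^{-1}U^i$ is an $\eta(n,\epsilon)$-chart at $(x_i,1)$, and
\[
\Jac u^i\ge\left(\frac{1-2\epsilon}{1+\epsilon}\right)^{n/2}\quad\text{a.e. on }B_1(x_i).
\]
Now \eqref{eq:main} gives $D_{x_i}(r,1)\le C(n)\epsilon$ for all $r\le1$ in the rescaled metric. Letting $r\to0^+$ completes the proof.
\end{proof}

\end{document}
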